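\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\cF}{\mathcal F}
\newcommand{\bi}{\mathbf i}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Fub}{Fub}

\begin{document}

\title{Number of cycles of every length\\ in graphs of overlapping permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The graph $G(n)$ of overlapping permutations is the permutation analogue of the De Bruijn graph. Ehrenborg, Kitaev and Steingr\'{\i}msson counted the $d$-cycles in its $312$-avoiding subgraph when $d\le n$, and asked for the corresponding numbers in the $321$-avoiding subgraph and in $G(n)$ itself. We give formulas for all three graphs, valid for all $n$ and $d$. In the $312$-avoiding case we find the characteristic polynomial, whose coefficients are essentially the Catalan numbers. For $G(n)$ the answer combines ordered set partitions with minors of a circulant matrix.
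\end{abstract}

\section{Introduction and preliminaries}

In the De Bruijn graph on words of length $n$ over $q$ letters, a closed walk of length $d$ is the same thing as a $d$-periodic word, so there are $q^d$ of them. Chung, Diaconis and Graham~\cite{CDG} considered a version of this graph for permutations. Write $\Pi(x)$ for the standardization of a list $x$ of distinct numbers. The \emph{graph of overlapping permutations} $G(n)$ has vertex set $\Sym_n$, and each $\sigma\in\Sym_{n+1}$ is an edge from $\Pi(\sigma_1\cdots\sigma_n)$ to $\Pi(\sigma_2\cdots\sigma_{n+1})$. The vertices and edges that avoid a pattern $\tau$ form the subgraph $G(n,\tau)$.

Let $W(n,d)$ and $W_\tau(n,d)$ be the numbers of closed walks of length $d$ in these graphs, a walk being a list of edges. As in~\cite{EKS}, a \emph{$d$-cycle} is a class of $d$ distinct closed walks of length $d$ under rotation. By M\"obius inversion, $G(n)$ has
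\begin{equation}\label{eq:mobius}
\frac1d\sum_{e\mid d}\mu(d/e)\,W(n,e)
\end{equation}
$d$-cycles, and likewise for $G(n,\tau)$. It is therefore enough to count closed walks.

The main theorem of Ehrenborg, Kitaev and Steingr\'{\i}msson~\cite{EKS} states that $W_{312}(n,d)=\binom{2d}{d}$ for $d\le n$. They left open the graphs $G(n,321)$ and $G(n)$. Asplund and Fox~\cite{AF} later counted the $2$-cycles of $G(n)$ and studied which vertices lie on longer closed walks, while Qin and Yan~\cite{QY} treated a subgraph defined by a barred pattern. Barkley and Defant~\cite{BD} showed that $\binom{2d}{d}$ also counts the $312$-avoiding total orders of $\Z$ with period $d$, and Li~\cite{Li} extended this to pairs of patterns. In those two papers the pattern is forbidden at all distances, so the parameter $n$ is absent. To our knowledge, no formula for general $d$ was known for $G(n)$ or $G(n,321)$.

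We treat all three graphs for all $n,d\ge1$. First, Theorem~\ref{thm:312} removes the restriction $d\le n$ from the theorem of~\cite{EKS}. The adjacency matrix $A$ of $G(n,312)$ satisfies
\[
\det(I-tA)=1-t-C_0t-C_1t^2-\cdots-C_{n-1}t^n,
\]
where $C_i$ is the $i$th Catalan number. Second, Theorem~\ref{thm:all} gives $W(n,d)$. In the range $d\le n$ it takes the form
\[
W(n,d)=\sum_{m\ge1}\frac1{2^m}\prod_{\omega^d=1}\bigl(m+n-\omega-\omega^2-\cdots-\omega^n\bigr).
\]
Third, Theorem~\ref{thm:321} expresses $W_{321}(n,d)$ as a signed sum of products of binomial coefficients. For $n>d$ this number is a linear function of $n$ plus a periodic one, and if $d$ also divides $n$, then
\[
W_{321}(n,d)=n\binom{2d-2}{d}+3\binom{2d-1}{d}-2^{2d-1}.
\]
Reversal and complementation take every pattern of length three to $312$ or $321$, so all such patterns are covered.

Sections~\ref{sec:local} and~\ref{sec:comp} set up local orders and cyclic compositions, and Section~\ref{sec:312} deals with the pattern $312$. The result for $G(n)$ is stated in Section~\ref{sec:all} and proved in Sections~\ref{sec:filt} and~\ref{sec:jug}. The results for $321$ are stated in Section~\ref{sec:321} and proved in Sections~\ref{sec:bij} and~\ref{sec:short}. We end with open problems in Section~\ref{sec:open}.

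\section{Closed walks and local orders}\label{sec:local}

Fix $n$, and write $[n]=\{1,\ldots,n\}$. A \emph{window} is a set of $n+1$ consecutive integers. A \emph{local order} declares, for each pair $i<j\le i+n$, either $i\prec j$ or $i\succ j$, in such a way that every window is linearly ordered. In the second case $(i,j)$ is an \emph{inversion}. The order on a window is recorded by a permutation in $\Sym_{n+1}$, and the local order \emph{avoids} $\tau$ if all these permutations do.

The permutations of successive windows form a bi-infinite walk in $G(n)$. Conversely, consecutive edges of a walk agree on their overlap, so a bi-infinite walk defines a local order. Hence $W(n,d)$ counts the local orders that are \emph{$d$-periodic}, that is, invariant under translation by $d$, and $W_\tau(n,d)$ counts those that also avoid $\tau$. We never need to extend a given local order to a linear order of $\Z$.

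\section{Cyclic compositions}\label{sec:comp}

A \emph{cyclic composition} of $d$ is a $d$-periodic partition of $\Z$ into finite intervals, called \emph{parts}. Any extra structure placed on the parts is also required to be $d$-periodic. Reading through one period, starting with the part containing $0$, gives part sizes $a_1,\ldots,a_k$ with sum $d$. The scalar case of the next lemma is~\cite[Proposition~3.1]{EKS}.

\begin{lemma}\label{lem:cyc}
Let $P(t)=\sum_{a\ge1}P_at^a$, where the $P_a$ are square matrices of the same size. The sum of $\tr(P_{a_1}\cdots P_{a_k})$ over all cyclic compositions of $d$ is the coefficient of $t^d$ in
\[
-t\frac{d}{dt}\log\det(I-P(t)).
\]
\end{lemma}
\begin{proof}
Each list $(a_1,\ldots,a_k)$ comes from $a_1$ cyclic compositions. The generating function is thus $\tr\bigl(tP'(t)(I-P(t))^{-1}\bigr)$, and Jacobi's formula applies.
\end{proof}

Let $C=C(t)=\sum_{i\ge0}C_it^i$. We use the standard identities
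\begin{equation}\label{eq:cat}
C=1+tC^2,\qquad 1-2tC=\sqrt{1-4t},\qquad
t\frac{d}{dt}\log C=\sum_{d\ge1}\binom{2d-1}{d}t^d.
\end{equation}

\section{The graph of $312$-avoiding permutations}\label{sec:312}

\begin{theorem}\label{thm:312}
Let $p_n(t)=t+\sum_{a=1}^nC_{a-1}t^a$. For every $n\ge1$,
\[
\sum_{d\ge1}W_{312}(n,d)\,t^d=\frac{t\,p_n'(t)}{1-p_n(t)}.
\]
Equivalently, the adjacency matrix $A$ of $G(n,312)$ satisfies $\det(I-tA)=1-p_n(t)$.
\end{theorem}
\begin{proof}
We use the enriched cyclic compositions of~\cite{EKS}, with a bound on the part size. Each part has size at most $n$. It carries either a $312$-avoiding permutation of its size ending in $1$ or, if it is a singleton, possibly the symbol $\mathbf D$ instead. A part of size $a$ admits $C_{a-1}$ such permutations. By Lemma~\ref{lem:cyc} it suffices to put these objects in bijection with the $d$-periodic $312$-avoiding local orders.

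Given such a local order, let $c(l)$ be the number of $i\in[l-n,l-1]$ with $i\succ l$. If $i\succ l$ and $i<j<l$, then $j\succ l$, since otherwise $i,j,l$ form a $312$. So the integers counted by $c(l)$ are exactly those in $[l-c(l),l-1]$, and $c$ determines the local order. Call $l$ \emph{deep} if $c(l)=n$. Otherwise put $J(l)=[l-c(l),l]$, an interval of size at most $n$.

Suppose that $l$ is not deep and $j\in J(l)$. The integer $i=l-c(l)-1$ lies in the window $[l-n,l]$, and $i\prec l\preceq j$. Hence $c(j)<j-i\le n$, so $j$ is not deep and $J(j)\subseteq J(l)$. It follows that any two of the intervals $J(l)$ are nested or disjoint. The maximal ones, together with the deep singletons, therefore form a cyclic composition of $d$. Give each deep singleton the symbol $\mathbf D$, and give each maximal interval the permutation that the local order induces on it. This permutation avoids $312$ and ends in $1$.

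Conversely, given an enriched cyclic composition, order $\Z$ as follows. The $\mathbf D$-singletons form a decreasing sequence lying below everything else. Two other integers are compared by the permutation if they share a part, and in the usual way if they do not. Suppose that $i<j<k$ and $j\prec k\prec i$. Then $k$ is not a $\mathbf D$-singleton, since such a singleton lies below all earlier integers. So $i\succ k$ forces $i$, $j$ and $k$ into one part, which is impossible. Restricting to windows thus gives a $312$-avoiding local order.

In this local order the deep integers are the $\mathbf D$-singletons and the maximal intervals are the remaining parts, so the enriched composition is recovered. Composing the two maps the other way round preserves $c$, because each $J(l)$ lies inside one part. Hence the maps are mutually inverse. The last assertion follows from $\sum_{d\ge1}\tr(A^d)t^d=-t\frac{d}{dt}\log\det(I-tA)$.
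\end{proof}

\begin{corollary}
For $d\le 2n+1$ we have
\[
W_{312}(n,d)=\binom{2d}{d}-d\sum_{i=n}^{d-1}C_iC_{d-i}.
\]
\end{corollary}
\begin{proof}
Put $g=\sum_{a>n}C_{a-1}t^a$. By~\eqref{eq:cat} we have $1-t-tC=C^{-2}$, so $1-p_n=C^{-2}(1+gC^2)$. Now apply $-t\frac{d}{dt}\log$, using $\log(1+gC^2)\equiv gC^2 \pmod{t^{2n+2}}$ and $C^2=\sum_{i\ge0}C_{i+1}t^i$.
\end{proof}

For $d\le n$ the sum is empty and we recover the theorem of~\cite{EKS}. The value $\binom{2d}{d}$ already fails at $d=n+1$.

\section{The graph of all permutations}\label{sec:all}

Let $K$ be the circulant matrix, indexed by $\Z_d$, whose entry $K_{ij}$ is the number of $h\in[n]$ with $i+h\equiv j\pmod d$. Put $H=(n+1)I-K$. For $S\subseteq\Z_d$ let $H_S$ be the principal submatrix on $S$, with $\det H_\emptyset=1$.

Call $B\subseteq\Z_d$ \emph{$n$-dense} if among any $n$ consecutive integers there is one whose residue is in $B$. Let $F_n(T)$ be the number of ordered partitions of $T\subseteq\Z_d$ into $n$-dense blocks, with $F_n(\emptyset)=1$.

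\begin{theorem}\label{thm:all}
For all $n,d\ge1$, the number of closed walks of length $d$ in $G(n)$ is
\[
W(n,d)=\sum_{S\subseteq\Z_d}F_n(\Z_d\setminus S)\,\det H_S.
\]
\end{theorem}

The proof occupies the next two sections. Let $\Fub(r)$ denote the number of ordered partitions of an $r$-set, and recall that $\Fub(r)=\sum_{m\ge0}m^r/2^{m+1}$.

\begin{corollary}\label{cor:all}
For $d\le n$ we have
\begin{equation}\label{eq:prod}
W(n,d)=\sum_{m\ge1}\frac1{2^m}\prod_{\omega^d=1}\bigl(m+n-\omega-\omega^2-\cdots-\omega^n\bigr).
\end{equation}
On each residue class of $n$ modulo $d$, this is a polynomial in $n$ with leading term $2n^{d-1}$. If moreover $N\in\{n,n+1\}$ is divisible by $d$, then
\[
W(n,d)=2\sum_{j=1}^{d}\binom{d-1}{j-1}\Fub(j)\,N^{d-j}.
\]
\end{corollary}
\begin{proof}
When $d\le n$, every non-empty subset of $\Z_d$ is $n$-dense. Hence
\[
W(n,d)=\sum_{m\ge0}2^{-m-1}\sum_S m^{d-|S|}\det H_S=\sum_{m\ge0}2^{-m-1}\det(mI+H).
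\]
The eigenvalues of $H$ are $n+1-\omega-\cdots-\omega^n$ for $\omega^d=1$, which gives~\eqref{eq:prod}. There the factor for $\omega=1$ is $m$, and for $\omega\ne1$ the sum $\omega+\cdots+\omega^n$ depends only on $n$ modulo $d$. This gives the second assertion. If $d$ divides $N$, the product is $m(m+N)^{d-1}$, and we expand it by the binomial theorem.
\end{proof}

\begin{example}
By~\eqref{eq:mobius} and~\eqref{eq:prod}, for $n\ge2$ the graph $G(n)$ has $n+2$ or $n+3$ cycles of length two, according as $n$ is even or odd. For $n\ge3$ the number of $3$-cycles is
\[
\frac{2n^2+12n+24}{3},\qquad\frac{2n^2+14n+32}{3}\qquad\text{or}\qquad\frac{2n^2+16n+38}{3},
\]
according as $n\equiv0$, $1$ or $2\pmod 3$. For $G(3)$ we get the values $6$ and $26$ reported in~\cite{AF}.
\end{example}

\section{The filtration}\label{sec:filt}

We filter the functions on $\Sym_n$ by the size of the patterns on which they depend. Decompositions of this kind appear in~\cite{RSW,EZ}, and the module $V_k$ below is a version of the derangement representation~\cite{DW,RW}. We prove the facts that we need about it. The point for us is Lemma~\ref{lem:action}, which describes how the adjacency matrix acts.

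For a function $\varphi:\Sym_k\to\Q$ and a list $\bi=(i_1,\ldots,i_k)$ of distinct elements of $[n]$, define a function on $\Sym_n$ by
\[
\varphi_\bi(\pi)=\varphi\bigl(\Pi(\pi_{i_1}\cdots\pi_{i_k})\bigr).
\]
Let $\cF_k$ be the span of all these functions. With $\cF_{-1}=0$, we have $\cF_{-1}\subseteq\cF_0\subseteq\cdots\subseteq\cF_n$, and $\cF_n$ is the space of all functions on $\Sym_n$.

Let $V_k$ be the space of functions on $\Sym_k$, modulo the span of those that depend only on the relative order of the letters in a proper subset of the positions. In particular, $V_0=\Q$. The group $\Sym_k$ acts on $V_k$ by permuting positions. Write $\chi$ for the character of this action, whatever the value of $k$.

\begin{lemma}\label{lem:direct}
For each $k$-subset $S$ of $[n]$, fix a list $\bi(S)$ of its elements. The maps $\varphi\mapsto\varphi_{\bi(S)}$ induce an isomorphism $\bigoplus_SV_k\to\cF_k/\cF_{k-1}$.
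\end{lemma}
\begin{proof}
The map is well defined and surjective. Suppose that $\sum_S\varphi^S_{\bi(S)}\in\cF_{k-1}$, and fix a $k$-set $S_0$. Restrict to the permutations that have the letters $k+1,\ldots,n$, in this order, in the positions outside $S_0$. On these, the relative order in a set $R$ of positions is determined by the relative order in $R\cap S_0$. If $|R|\le k$ and $R\ne S_0$, then $R\cap S_0$ is a proper subset of $S_0$. Hence $\varphi^{S_0}$ is zero in $V_k$.
\end{proof}

\begin{lemma}\label{lem:char}
If the permutation $w$ has $\cyc(w)$ cycles, then
\[
\chi(w)=\sum_X(-1)^{\cyc(w)-|X|}\,|X|!,
\]
where $X$ ranges over all sets of fixed points of $w$.
\end{lemma}
\begin{proof}
Let $w\in\Sym_n$ act on $\cF_n$ by permuting positions. Its trace is $n!$ if $w$ is the identity and $0$ otherwise. It preserves the filtration and permutes the summands in Lemma~\ref{lem:direct}, so its trace also equals $\sum_S\chi(w|_S)$, summed over all unions $S$ of cycles of $w$. This holds for every $n$, and hence for the restriction of $w$ to any union of its cycles. M\"obius inversion on the Boolean lattice of sets of cycles gives the result.
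\end{proof}

The adjacency matrix $A$ of $G(n)$ acts on $\cF_n$: the value $(A\psi)(\pi)$ is the sum of $\psi$ over the heads of the edges leaving $\pi$. Write $\bi+1$ for the list $(i_1+1,\ldots,i_k+1)$.

\begin{lemma}\label{lem:action}
If $n$ is not an entry of $\bi$, then $A\varphi_\bi=(n+1)\varphi_{\bi+1}$. If $n$ is an entry of $\bi$, then
\[
A\varphi_\bi\equiv\sum_j\varphi_{\bi^{(j)}}\pmod{\cF_{k-1}},
\]
where $j$ ranges over the elements of $[n]$ not in $\bi+1$, and $\bi^{(j)}$ is $\bi+1$ with $n+1$ replaced by $j$. In particular, $A\cF_k\subseteq\cF_k$.
\end{lemma}
\begin{proof}
We have $(A\varphi_\bi)(\pi)=\sum_\sigma\varphi\bigl(\Pi(\sigma_{i_1+1}\cdots\sigma_{i_k+1})\bigr)$, summed over the $n+1$ edges $\sigma$ leaving $\pi$. The first case is now clear.

For the second case, note that $\sigma$ arises by appending to $\pi$ a letter whose value is either below all others or immediately above $\pi_j$, for some $j\in[n]$. If $j$ is not in $\bi+1$, the new letter compares with the other $k-1$ selected letters just as $\pi_j$ does, and the term is $\varphi_{\bi^{(j)}}(\pi)$. Each remaining term depends only on the relative order of those $k-1$ letters.
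\end{proof}

\section{Juggling patterns and the trace}\label{sec:jug}

We now prove Theorem~\ref{thm:all}. A \emph{move} on a subset of $[n]$ adds $1$ to every element and, if $n+1$ appears, replaces it by an unoccupied element of $[n]$. Consider a sequence of $d$ moves
\[
S_0\to S_1\to\cdots\to S_d=S_0.
\]
Following the individual elements gives a permutation $w$ of $S_0$. Let $z$ be the number of moves without a replacement. By Lemmas~\ref{lem:direct} and~\ref{lem:action}, the trace of $A^d$ on $\cF_k/\cF_{k-1}$ is the sum of $(n+1)^z\chi(w)$ over all such sequences with $|S_0|=k$. Summing over $k$,
\begin{equation}\label{eq:trace}
W(n,d)=\tr A^d=\sum(n+1)^z\chi(w),
\end{equation}
where the sum is over all closed sequences of $d$ moves.

These moves are the transitions between juggling states, and we use their usual encoding by juggling patterns; see~\cite{BEGW,War}. A \emph{juggling pattern} is a bijection $g:\Z\to\Z$ with $g(i+d)=g(i)+d$ and $0\le g(i)-i\le n$. Equivalently, it is a choice of heights $h(i)=g(i)-i\in[0,n]$, for $i\in\Z_d$, such that $i\mapsto i+h(i)$ permutes $\Z_d$.

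Extend a closed sequence periodically. Put $g(i)=i$ if the move $S_{i-1}\to S_i$ has no replacement, and $g(i)=i+n+1-j$ if it replaces $n+1$ by $j$. In the latter case $g(i)$ is the next time at which the same element is replaced, so $g$ is a juggling pattern. This correspondence is a bijection, with inverse
\[
S_i=\{\,n+1+i-g(a)\;:\;a\le i<g(a)\,\}.
\]
Each infinite orbit of $g$ contains exactly one $a$ with $a\le0<g(a)$. So the infinite orbits correspond to the elements of $S_0$, and $w$ becomes the permutation of these orbits given by translation by $-d$.

A cycle $\gamma$ of the permutation $i\mapsto i+h(i)$ of $\Z_d$ has \emph{winding number} $m=\frac1d\sum_{i\in\gamma}h(i)$. The cycles with $m=0$ are the $z$ residues of height zero. If $m>0$, then $g^{|\gamma|}(i)=i+md$ for each integer $i$ with residue in $\gamma$. These integers therefore split into $m$ orbits, which translation by $d$ permutes cyclically. Thus $\gamma$ gives one cycle of $w$, of length $m$. Let $p$ be the number of cycles with positive winding number. Lemma~\ref{lem:char} turns~\eqref{eq:trace} into
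\begin{equation}\label{eq:X}
W(n,d)=\sum_g\sum_X(n+1)^z(-1)^{p-|X|}\,|X|!,
\end{equation}
where $X$ ranges over the sets of cycles of winding number one.

Group the terms of~\eqref{eq:X} by the set $S\subseteq\Z_d$ of residues not covered by $X$. The heights on $S$ and those on its complement are then chosen independently.

A cycle of winding number one with support $B$ must send each integer with residue in $B$ to the next such integer. So there is exactly one such cycle if $B$ is $n$-dense, and none otherwise. The factor $|X|!$ orders the cycles in $X$. Hence the complement of $S$ contributes $F_n(\Z_d\setminus S)$.

On $S$, choose the set $R$ of residues with positive height, the permutation $\rho$ of $R$ that they induce, and then the heights. The contribution is
\[
\sum_{R\subseteq S}(n+1)^{|S\setminus R|}\sum_{\rho}(-1)^{\cyc(\rho)}\prod_{i\in R}K_{i,\rho(i)}
=\sum_{R\subseteq S}(n+1)^{|S\setminus R|}\det(-K_R)=\det H_S.
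\]
This proves Theorem~\ref{thm:all}.\qed

\medskip
The filtration also says something about Eulerian cycles. On the basis of small cases, it was suggested in~\cite{EKS} that their number has small prime factors.

\begin{corollary}\label{cor:euler}
For $n\ge4$, the number of Eulerian cycles of $G(n)$ is divisible by $(n+1)^n-1$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:action}, $A$ acts on $\cF_n/\cF_{n-1}\cong V_n$ as an $n$-cycle. By Lemma~\ref{lem:char}, the other powers of this cycle have character $\pm1$, apart from the identity, whose character is the derangement number $D_n\ge n$. So each $n$th root of unity is an eigenvalue of multiplicity at least $(D_n-n+1)/n>0$. Hence $x^n-1$ divides $\Delta(x)=\det(xI-A)/(x-n-1)$ in $\Z[x]$.

The graph $G(n)$ is strongly connected, with all in- and out-degrees equal to $n+1$. The BEST and matrix-tree theorems~\cite[Section~5.6]{Sta} therefore give $(n!)^{n!-1}\Delta(n+1)$ Eulerian cycles.
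\end{proof}

For instance, the prime $311$ divides the number of Eulerian cycles of $G(5)$.

\section{The graph of $321$-avoiding permutations}\label{sec:321}

Call a part of a cyclic composition \emph{short} if its size is less than $n$, and \emph{long} otherwise. A \emph{marked cyclic composition} has a non-empty initial segment marked in each part, and in a short part this segment must not be the whole part. Let $L$ be the set of marked integers, and let $U$ be the set of integers that are unmarked or lie in a long part. Let $r(l)$ be the first element of the part containing $l$.

A map $q:L\to U$ is \emph{admissible} if it is weakly increasing and
\begin{equation}\label{eq:adm}
q(l+d)=q(l)+d,\qquad l-n\le q(l)<r(l)\qquad\text{for all } l\in L.
\end{equation}

\begin{proposition}\label{prop:bij}
The $d$-periodic $321$-avoiding local orders, other than the increasing one, are in bijection with the marked cyclic compositions of $d$ equipped with an admissible map.
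\end{proposition}

The proposition is proved in Section~\ref{sec:bij}. It resembles the lattice path descriptions of $321$-avoiding affine permutations (see~\cite{BJN}). The long parts are needed because a local order may contain $i\succ j\succ k$ with $i<j<k$, as long as $k-i>n$.

\begin{theorem}\label{thm:321}
For all $n,d\ge1$,
\[
W_{321}(n,d)=1+\sum_{\mathcal P}\sum_{\mathcal Q}\prod_{B}(-1)^{|B|-1}
\binom{\bigl|U\cap[\max B-n,\;r(\min B)-1]\bigr|}{|B|}.
\]
Here $\mathcal P$ ranges over the marked cyclic compositions of $d$, and $\mathcal Q$ over the $d$-periodic partitions of $L$ into finite blocks of consecutive elements of $L$. The product is over the blocks $B$ of $\mathcal Q$ modulo translation by $d$.
\end{theorem}
\begin{proof}
Fix $\mathcal P$, and write $l^+$ for the successor of $l$ in $L$. Among the maps $q:L\to U$ satisfying~\eqref{eq:adm}, apply inclusion--exclusion to the conditions $q(l)\le q(l^+)$, of which there is one for each residue in $L$. They cannot all fail, because $q(l+d)>q(l)$. A proper subset of conditions required to fail corresponds to a partition $\mathcal Q$, with $q$ strictly decreasing on each block, and it has sign $\prod_B(-1)^{|B|-1}$.

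Both bounds in~\eqref{eq:adm} increase weakly with $l$. So a strictly decreasing map on $B$ obeys them exactly when its values lie in $[\max B-n,\,r(\min B)-1]$. The binomial coefficient counts these maps, and Proposition~\ref{prop:bij} finishes the proof.
\end{proof}

For short walks we can say more.

\begin{theorem}\label{thm:short}
Let $n>d$. Then
\[
W_{321}(n+d,d)=W_{321}(n,d)+d\binom{2d-2}{d}.
\]
If $N\in\{n,n+1\}$ is divisible by $d$, then
\[
W_{321}(n,d)=N\binom{2d-2}{d}+3\binom{2d-1}{d}-2^{2d-1}.
\]
\end{theorem}

\section{The bijection and its inverse}\label{sec:bij}

Take a $d$-periodic $321$-avoiding local order that is not increasing. Cutting $\Z$ between $i$ and $i+1$ whenever $i\succ i+1$ gives a cyclic composition. No inversion lies within a part. Mark $l$ if $i\succ l$ for some $i\in[l-n,l-1]$, and let $q(l)$ be the leftmost such $i$. Then~\eqref{eq:adm} holds.

The first element of each part is marked. If $l$ is marked and $r(l)\le j<l$, then $q(l)\succ l\succ j$, so $j$ is marked too. Thus a non-empty initial segment of each part is marked. Define $U$ as in Section~\ref{sec:321}.

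\begin{claim}\label{cl:U}
If $(i,l)$ is an inversion, then $i\in U$.
\end{claim}
Suppose instead that $i$ is marked and lies in a short part $[a,b]$. Then $q(i)\le a-1$ and $l\ge b+1$. If $a-1\prec i$, then $q(i)\succ a-1\succ a$ is a $321$ inside $[q(i),i]$. If $i\prec b+1$, then $b\succ b+1\succ l$ is a $321$ inside $[i,l]$. Hence $a-1\succ i\succ b+1$. Since the part is short, these three integers lie in one window, which is a contradiction.

In particular, $q$ takes values in $U$, and the last element of a short part is unmarked. So we have a marked cyclic composition.

\begin{claim}
The map $q$ is weakly increasing.
\end{claim}
Suppose that $l<l'$ and $q(l')<q(l)$. All four integers lie in one window. As $q(l)$ was chosen leftmost, we have $q(l')\prec l$. Thus $q(l)\succ l\succ q(l')\succ l'$, and $q(l),l,l'$ form a $321$.

\begin{claim}
For $i<l\le i+n$ we have
\begin{equation}\label{eq:rule}
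i\succ l\quad\Longleftrightarrow\quad l\in L,\ \ i\in U\ \text{ and }\ q(l)\le i<r(l).
\end{equation}
\end{claim}
The forward implication follows from the definitions and Claim~\ref{cl:U}. Assume the right side, and suppose that $i\prec l$. Then $q(l)\succ l\succ i$, so $i\in L\cap U$, and $i$ lies in a long part. This part lies strictly between $q(l)$ and $l$, contradicting $l-q(l)\le n$.

Hence the marked composition and the admissible map $q$ determine the local order.

\medskip
For the inverse, start with a marked cyclic composition and an admissible map, and define the inversions by~\eqref{eq:rule}. Let $i<j<k\le i+n$.

\begin{claim}\label{cl:a}
The pairs $(i,j)$ and $(j,k)$ are not both inversions.
\end{claim}
Otherwise $j\in L\cap U$, so the part of $j$ is long. It lies strictly between $i$ and $k$, which is impossible.

\begin{claim}\label{cl:b}
If $(i,k)$ is an inversion, then so is $(i,j)$ or $(j,k)$.
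\end{claim}
If $j\in U$ and $j<r(k)$, then $(j,k)$ is an inversion. Otherwise there are two cases. If $j$ lies in the part of $k$, then $j\in L$ and $i<r(k)=r(j)$. If $j\notin U$, then $j$ is a marked element of a short part, and again $i<r(j)$, because $i\in U$. In both cases $q(j)\le q(k)\le i$, so $(i,j)$ is an inversion.

Claims~\ref{cl:a} and~\ref{cl:b} exclude both cyclic orientations of a triple, so every window is linearly ordered. Claim~\ref{cl:a} also excludes $321$. The last element of every part is in $U$ and the first is in $L$, so by~\eqref{eq:rule} we have $i\succ i+1$ exactly when $i+1$ begins a part. Finally, \eqref{eq:rule} shows that the right ends of inversions are the elements $l$ of $L$, and that $q(l)$ is the leftmost partner of $l$. The original data are thus recovered, and Proposition~\ref{prop:bij} is proved.\qed

\section{Short closed walks avoiding $321$}\label{sec:short}

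We now prove Theorem~\ref{thm:short}. Since $d<n$, all parts are short. A marked cyclic composition is then just a $d$-periodic set $L$ with $\emptyset\ne L\ne\Z$, and $U$ is its complement. Let $k$ be the number of residues in $U$. Encode $q$ by the $d$-periodic function $s(l)=|U\cap[q(l),l-1]|$. Then $q$ is weakly increasing if and only if
\begin{equation}\label{eq:s}
s(l^+)\le s(l)+(l^+-l-1)\qquad\text{for all }l\in L,
\end{equation}
and the bounds in~\eqref{eq:adm} become $1\le s(l)\le u_n(l)$, where $u_n(l)=|U\cap[l-n,l-1]|$.

A \emph{profile} is a pair $(L,s)$, where $L$ is a non-empty $d$-periodic set and $s:L\to\Z$ is a $d$-periodic function satisfying~\eqref{eq:s}. Here we allow $L=\Z$, that is, $k=0$; such profiles never satisfy the bounds. Group the profiles into classes by adding constants to $s$.

For a given $L$, a class is determined by the $d-k$ slacks in~\eqref{eq:s}, which are arbitrary non-negative integers with sum $k$. So there are $b_k=\binom dk\binom{d-1}k$ classes with a given $k$, and Vandermonde's identity gives
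\[
\sum_kb_k=\binom{2d-1}{d},\qquad\sum_kkb_k=d\binom{2d-2}{d}.
\]
Adding the inequalities~\eqref{eq:s} from a minimum of $s$ to the next maximum shows that $\max s-\min s\le k$. Also $u_n(l)\ge k$. Hence $\min(u_n-s)+\min s$ is non-negative, and it is the number of members of the class that satisfy the bounds. Therefore
\[
W_{321}(n,d)=1+\sum_{\text{classes}}\bigl(\min(u_n-s)+\min s\bigr).
\]
Since $u_{n+d}=u_n+k$, the first assertion of the theorem follows.

If $N\in\{n,n+1\}$ is divisible by $d$, then $u_n(l)=kN/d$ for every $l\in L$, because $l-N\notin U$. Thus
\begin{equation}\label{eq:e}
W_{321}(n,d)=1+N\binom{2d-2}{d}-e,\qquad\text{where } e=\sum_{\text{classes}}(\max s-\min s).
\end{equation}

To find $e$, fix $m\ge d$. The number of profiles with values in $[m]$ is $m\binom{2d-1}{d}-e$. We count them again by Lemma~\ref{lem:cyc}, viewing $L$ as the set of first elements of the parts of a cyclic composition. Let $P_a$ be the $m\times m$ matrix whose $(s,s')$ entry is $1$ if $s'\le s+a-1$, and $0$ otherwise. Let $E$ have ones on the superdiagonal and zeros elsewhere, and put $c=t/(1-t)$. Then
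\[
P(t)=c\bigl((I-E^{T})^{-1}+(I-tE)^{-1}-I\bigr),
\]
and so
\[
(I-E^T)(I-P(t))(I-tE)=(1-c)I+cE^TE-E^T-tE.
\]
The two outer factors on the left have determinant $1$. The right side is tridiagonal, with diagonal $1-c,1,\ldots,1$ and off-diagonal entries $-1$ and $-t$.

Put $x=tC$ and $y=1/C$, so that $x+y=1$ and $xy=t$. The three-term recurrence for tridiagonal determinants gives
\[
\det(I-P(t))=\frac{y^m(y-c)-x^m(x-c)}{y-x}
\equiv\frac{C^{-m-3}}{(1-t)\sqrt{1-4t}}\pmod{t^{m+1}},
\]
where we used $y-c=y^3/(1-t)$ and $y-x=\sqrt{1-4t}$. By Lemma~\ref{lem:cyc} and~\eqref{eq:cat}, the number of profiles with values in $[m]$ is
\[
(m+3)\binom{2d-1}{d}-1-2^{2d-1}.
\]
Hence $e=2^{2d-1}+1-3\binom{2d-1}{d}$, and~\eqref{eq:e} completes the proof.\qed

\section{Open problems}\label{sec:open}

\begin{question}
All terms in Theorem~\ref{thm:all} are non-negative, since $H$ is diagonally dominant, but our proof passes through signed sums. Is there a bijective proof?
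\end{question}

\begin{question}
Theorem~\ref{thm:321} holds for all $n$ and $d$, but we have reduced it to a closed form only when $n>d$ and $n\equiv0$ or $-1\pmod d$. Is there a comparably simple expression for the other residue classes?
\end{question}

\begin{question}
The problem from~\cite{EKS} of finding an explicit formula for the number of Eulerian cycles of $G(n)$ remains open. The filtration factors this number, and Corollary~\ref{cor:euler} concerns the top factor. Can the determinant of $(n+1)I-A$ on $\cF_k/\cF_{k-1}$ be evaluated for $2\le k<n$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AF} {\sc J.~Asplund and N.~B.~Fox}, Enumerating cycles in the graph of overlapping permutations, arXiv:1609.02210.

\bibitem{BD} {\sc G.~Barkley and C.~Defant}, The affine Tamari lattice, preprint, 2025.

\bibitem{BJN} {\sc R.~Biagioli, F.~Jouhet and P.~Nadeau}, 321-avoiding affine permutations and their many heaps, arXiv:1710.03568.

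\bibitem{BEGW} {\sc J.~Buhler, D.~Eisenbud, R.~Graham and C.~Wright}, Juggling drops and descents, {\it Amer. Math. Monthly} {\bf 101} (1994), 507--519.

\bibitem{CDG} {\sc F.~Chung, P.~Diaconis and R.~Graham}, Universal cycles for combinatorial structures, {\it Discrete Math.} {\bf 110} (1992), 43--59.

\bibitem{DW} {\sc J.~D\'esarm\'enien and M.~Wachs}, Descentes des d\'erangements et mots circulaires, {\it S\'em. Lothar. Combin.} {\bf 19} (1988).

\bibitem{EKS} {\sc R.~Ehrenborg, S.~Kitaev and E.~Steingr\'{\i}msson}, Number of cycles in the graph of 312-avoiding permutations, {\it J. Combin. Theory Ser. A} {\bf 129} (2015), 1--18.

\bibitem{EZ} {\sc C.~Even-Zohar}, Patterns in random permutations, {\it Combinatorica} {\bf 40} (2020), 775--804.

\bibitem{Li} {\sc S.~J.~Li}, Enumerating pattern-avoiding translation-invariant total orders, arXiv:2609.25656.

\bibitem{QY} {\sc G.~Qin and S.~H.~F.~Yan}, Cycles in the graph of overlapping permutations avoiding barred patterns, {\it Electron. J. Combin.} {\bf 23}(3) (2016), \#P3.56.

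\bibitem{RSW} {\sc V.~Reiner, F.~Saliola and V.~Welker}, Spectra of symmetrized shuffling operators, {\it Mem. Amer. Math. Soc.} {\bf 228} (2014).

\bibitem{RW} {\sc V.~Reiner and P.~Webb}, The combinatorics of the bar resolution in group cohomology, {\it J. Pure Appl. Algebra} {\bf 190} (2004), 291--327.

\bibitem{Sta} {\sc R.~P.~Stanley}, ``Enumerative Combinatorics, Volume~2,'' Cambridge University Press, 1999.

\bibitem{War} {\sc G.~S.~Warrington}, Juggling probabilities, {\it Amer. Math. Monthly} {\bf 112} (2005), 105--118.

\end{thebibliography}

\end{document}
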